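\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pf}{\noindent{\it Proof}: }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large On Semi-Discrete Chains with an $x$-Integral\\[1mm] and Their Explicit Solutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chains $t_{1x}=f(x,t,t_1,t_x)$ with an arbitrary analytic right hand side are considered. It is proved that a chain with a nontrivial $x$-integral either has an $n$-integral, found by differentiation and linear algebra, or comes by a differential substitution from a chain with a first order $x$-integral. All chains of the second kind are listed. For every $m\geq 4$ exactly two chains, up to point transformations, have an $x$-integral of smallest order $m$ and no $n$-integral. The listed chains are precisely those whose general solution is free of quadratures. Exactly six of them have a general solution given by one formula in an arbitrary function of $x$ and finitely many shifts of an arbitrary sequence.
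\end{abstract}

\section{Introduction}

The subject of this paper is the class of chains
\begin{equation}\label{chain}
t_{1x}=f(x,t,t_1,t_x),\qquad \frac{\partial f}{\partial t_x}\neq 0,
\end{equation}
for a function $t=t(n,x)$ of an integer $n$ and a continuous variable $x$. We write $t_k=t(n+k,x)$ and $t_{[i]}=d^it/dx^i$. The quantities $t_k$, $k\in\mathbb{Z}$, and $t_{[i]}$, $i\geq1$, are the {\it dynamical variables}. The shift $n\to n+1$ is denoted by $D$, and the total derivative in virtue of (\ref{chain}) by $D_x$.

A function of $x$, $n$ and finitely many dynamical variables is an {\it $x$-integral} if $D_x$ annihilates it, and an {\it $n$-integral} if $D$ preserves it. An integral is {\it nontrivial} if it involves a dynamical variable. A chain with nontrivial integrals of both kinds is {\it Darboux integrable}. An $x$-integral contains no derivatives. If $t_k$ and $t_{k+m}$ are its extreme arguments, its {\it order} is $m$.

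We follow the usual conventions of the subject. Functions are complex analytic and are considered near a generic point, so that ``nonzero'' means ``not identically zero''. The implicit function theorem and the Frobenius theorem are applied freely, and $D$ acts on the resulting, possibly multivalued, functions by shifting their arguments. Chains are classified up to {\it point transformations} $x\to y(x)$, $t\to T(x,t)$.

The problem of finding all hyperbolic partial differential equations with an explicit general solution goes back to Moutard \cite{Moutard}. For chains, Adler and Startsev \cite{AS} gave examples of such solutions and pointed out that their relation to the existence of integrals was unclear. Habibullin, Zheltukhina and Pekcan studied the subclass $t_{1x}=t_x+d(t,t_1)$. They found all its members with an $x$-integral \cite{HZhP1} and then all the Darboux integrable ones \cite{HZhP2}. Startsev \cite{St} classified Darboux integrable chains with a first order integral in one direction. Zheltukhin and Zheltukhina \cite{ZZ1,ZZ2} obtained conditions for the characteristic $x$-algebra to have dimension four or five.

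Our starting point is the article \cite{HZhS} of Habibullin, Zheltukhina and Sakieva. They brought the integrals of smallest order to a canonical form. For the $x$-integral this form is
\begin{equation}\label{AB}
F=A(x,t,\ldots,t_{m-1})+B(x,t_1,\ldots,t_m).
\end{equation}
They also examined, for the four families of \cite{HZhP2}, explicit solutions and in particular solutions of the form
\begin{equation}\label{explicit}
t(n,x)=H(x,\psi,\psi',\ldots,\psi^{(k)},P_n,P_{n+1},\ldots,P_{n+l}),
\end{equation}
with an arbitrary function $\psi(x)$ and an arbitrary sequence $P_n$. We settle the problem of explicit solutions for the whole class (\ref{chain}), with no restriction on $f$, $k$, $l$ and without assuming that integrals exist. The tool is a structure theorem for chains with an $x$-integral, which refines (\ref{AB}).

The plan of the paper is the following. In Section 2 a differential form is attached to every chain with an $x$-integral. In Section 3 it is used to show that such a chain is Darboux integrable or reducible to a chain with a first order $x$-integral (Theorems \ref{alt} and \ref{canon}). Section 4 contains the list of reducible chains (Theorem \ref{list}). This list includes every chain with an $x$-integral and no $n$-integral. In Section 5 we find all chains with a general solution free of quadratures (Theorem \ref{free}) and all chains with a solution (\ref{explicit}) (Theorem \ref{six}). One of the formulas of \cite{HZhS} is corrected there as well.

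\section{The generating form of a chain}

Let chain (\ref{chain}) have a nontrivial $x$-integral, and let $F(x,t,\ldots,t_m)$, $m\geq1$, be one of the smallest order. We may assume that $F$ does not contain $n$, because $f$ does not and $n$ can be given a fixed value. Put $c_j=D^jF$ and $c=c_0$. Since $F_tF_{t_m}\neq0$, the quantities
$$
x,\qquad t,\ldots,t_{m-1},\qquad t_{[i]}\ (i\geq1),\qquad c_j\ (j\in\mathbb{Z})
$$
can be taken as independent variables. Let $\FF$ be the field of functions of finitely many of them, and $\FF_0$ the subfield of functions free of the $c_j$. Note that $D_x\FF_0\subset\FF_0$.

Denote by $\delta$ the exterior differential taken with $x$ and all $c_j$ frozen. The operator $D$ fixes $x$ and permutes the $c_j$, while $D_xx=1$ and $D_xc_j=0$. Hence $D$ and $D_x$ act on the corresponding differential forms and commute with $\delta$. A one-form $\omega$ is called {\it generating} if the forms $\omega_j=D_x^j\omega$, $j\geq0$, are a basis of the space of one-forms over $\FF$.

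For a nonzero linear combination of products $\omega_{i_1}\wedge\ldots\wedge\omega_{i_p}$, the {\it weight} is the largest value of $i_1+\ldots+i_p$ that occurs. Its {\it symbol} is the skew-symmetric polynomial in $\lambda_1,\ldots,\lambda_p$ obtained from the terms of this weight by replacing each product with $\det(\lambda_a^{i_b})$. The operator $D_x$ raises the weight by one and multiplies the symbol by $\lambda_1+\ldots+\lambda_p$.

Introduce the following spaces over $\FF_0$:
$$
\Omega_m=\langle\delta t,\ldots,\delta t_{m-1}\rangle,\qquad
\Omega_{m+i}=\Omega_m+\langle\delta t_{[1]},\ldots,\delta t_{[i]}\rangle,
$$
\begin{equation}\label{flag}
\Omega_{s-1}=\{\theta\in\Omega_s:\ D_x\theta\in\Omega_s\},\qquad s\leq m.
\end{equation}
The next lemma is the infinitesimal Brunovsk\'y form of control theory \cite{AMP}, with $t_x$ as the control. We include a proof.

\begin{lem}\label{gen}
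The space $\Omega_1$ is spanned by a generating form $\omega$, and $\Omega_s=\langle\omega_0,\ldots,\omega_{s-1}\rangle$ for all $s\geq 1$. Every generating form equals $\lambda\omega$ with $\lambda\in\FF$.
\end{lem}

\pf For all $s$ we have $D_x\Omega_s\subset\Omega_{s+1}$, and (\ref{flag}) holds for $s>m$ as well. So $D_x$ induces injective linear maps $\Omega_s/\Omega_{s-1}\to\Omega_{s+1}/\Omega_s$, and all these quotients have dimension at most one. Therefore there is $r\geq0$ such that $\dim\Omega_s=s$ for $s\geq r$ and $D_x\Omega_r\subset\Omega_r$. Take $\omega\in\Omega_{r+1}\setminus\Omega_r$. Then $\omega_j\in\Omega_{r+j+1}\setminus\Omega_{r+j}$, and the $\omega_j$ are a basis modulo $\Omega_r$.

Let us show that $r=0$. Let $\theta_1,\ldots,\theta_r$ be a basis of $\Omega_r$, with $D_x\theta_a=\sum_b\mu_{ab}\theta_b$. Modulo the ideal generated by $\Omega_r$ we have $D_x\delta\theta_a\equiv\sum_b\mu_{ab}\delta\theta_b$. Thus the classes of the $\delta\theta_a$ span a finite dimensional $D_x$-invariant space of two-forms in the $\omega_j$. As $D_x$ raises the weight, this space is zero. By the Frobenius theorem $\Omega_r=\langle\delta z_1,\ldots,\delta z_r\rangle$. The $z_a$ depend only on $x,t,\ldots,t_{m-1}$, because $\Omega_r\subset\Omega_m$. Invariance of $\Omega_r$ gives $D_xz_a=g_a(x,z)$. If $r>0$, a first integral of this system is a nontrivial $x$-integral of order less than $m$, which is impossible.

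Finally, let $\theta=\sum_{i\leq q}a_i\omega_i$ with $a_q\neq0$ and $q\geq1$. Every nonzero combination of the $D_x^j\theta$ involves some $\omega_i$ with $i\geq q$, so $\theta$ is not generating. \epf

\section{On the structure of chains with a nontrivial $x$-integral}

We call the chain {\it reducible} if it has a nontrivial $x$-integral and $\omega\wedge\delta\omega=0$. By the Frobenius theorem this means that $\Omega_1=\langle\delta v\rangle$ for some function $v(x,t,\ldots,t_{m-1})$. This function is called a {\it potential}. It is unique up to a change $v\to V(x,v)$. To compute $\omega$ one needs $f$ and $m$, but not $F$.

\begin{thm}\label{alt}
A chain (\ref{chain}) that has a nontrivial $x$-integral and is not reducible is Darboux integrable. More precisely, $\omega$ can be normalized so that all coefficients in
\begin{equation}\label{structure}
\delta\omega=\sum_{0\leq i<j}a_{ij}\,\omega_i\wedge\omega_j
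\end{equation}
are $n$-integrals, and at least one of them is nontrivial.
\end{thm}

\pf Since $\omega\wedge\delta\omega\neq0$, some $a_{ij}$ with $i\geq1$ is nonzero. Among these choose $a_{pq}$ with the largest sum $p+q$. If $\tilde\omega=\lambda\omega$, then $\delta\tilde\omega\equiv\lambda\,\delta\omega$ modulo $\omega$, and $\omega_j=\lambda^{-1}\tilde\omega_j$ plus forms with smaller indices. Hence $\tilde a_{pq}=a_{pq}/\lambda$. By Lemma \ref{gen} there is exactly one generating form with $a_{pq}=1$, and we take it as $\omega$. The form $D\omega$ is generating too, and its coefficients are $Da_{ij}$. Therefore $D\omega=\omega$ and $Da_{ij}=a_{ij}$.

Suppose that all $a_{ij}$ depend only on $x$, so that $\delta a_{ij}=0$. Put $a_{ji}=-a_{ij}$, $a_{ii}=0$, and apply $\delta$ to (\ref{structure}):
\begin{equation}\label{dd}
\sum_{i,j}a_{ij}\,D_x^i(\delta\omega)\wedge\omega_j=0.
\end{equation}
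Let $N\geq p+q\geq3$ be the weight of $\delta\omega$ and $Q(\lambda,\mu)$ its symbol. The terms of weight $2N$ in (\ref{dd}) say that the sum of $Q(\lambda,\mu)Q(\lambda+\mu,\nu)$ over cyclic permutations of $\lambda,\mu,\nu$ vanishes. By skew-symmetry,
\begin{equation}\label{jacobi}
Q(\lambda,\mu)Q(\lambda+\mu,\nu)+Q(\lambda,\nu)Q(\mu,\lambda+\nu)-Q(\mu,\nu)Q(\lambda,\mu+\nu)=0.
\end{equation}
We finish with a degree count known from the theory of local Lie algebras and Lie conformal algebras of rank one \cite{Kir,DK}. Write $Q(\lambda,\nu)=a(\lambda)\nu^e+b(\lambda)\nu^{e-1}+\ldots$ with $a\neq0$. As $Q$ is skew-symmetric of degree at least three, $e\geq2$, and so $2e-1>e$. The first term of (\ref{jacobi}) has degree $e$ in $\nu$. Hence the coefficient of $\nu^{2e-1}$ in (\ref{jacobi}) is $e\,a(\lambda)a(\mu)(\lambda-\mu)\neq0$, a contradiction. \epf

For reducible chains the canonical form (\ref{AB}) can be sharpened: $B$ is a function of $x$ and $DA$, and $t$ is recovered from $A$ by differentiation. We write $v_j=D^jv$ and $v_{[i]}=D_x^iv$.

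\begin{thm}\label{canon}
Let the chain be reducible, with a potential $v$. Then $(t,\ldots,t_{m-1})$ and $(v,v_x,\ldots,v_{[m-1]})$ are related by an invertible change of variables depending on $x$, and
\begin{equation}\label{phi}
v_1=\varphi(x,v,c),\qquad \varphi_v\varphi_c\neq0.
\end{equation}
If $m\geq2$, then $v$ and $F$ can be chosen so that
\begin{equation}\label{add}
v_1=\varphi(x,v+c),\qquad\mbox{that is,}\qquad F=G(x,v_1)-v.
\end{equation}
\end{thm}

\pf The first claim holds because $\delta v,\ldots,\delta v_{[m-1]}$ is a basis of $\Omega_m$. The form $\delta v_1=D\delta v$ is generating, so it is a nonzero multiple of $\delta v$. Also $v_1$ depends only on $x,t,\ldots,t_{m-1},c$. Thus $v_1=\varphi(x,v,c)$ with $\varphi_v\neq0$. If $\varphi_c=0$, then $t_m$, being a function of $x$, $v_1$ and derivatives of $v_1$, would lie in $\FF_0$. This is false.

From now on we use $x$, $v_{[i]}$ $(i\geq0)$ and $c_j$ as independent variables. The kernel of $D_x$ consists of the functions of the $c_j$, which we call {\it constants}. A vector field $\xi\partial_v$, where $\xi$ depends on $x$, $v$ and the $c_j$, acts on $\FF$ as $\sum_iD_x^i(\xi)\,\partial/\partial v_{[i]}$.

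Let $m\geq2$ and $\xi=\varphi_c/\varphi_v$. The derivation $\partial_c-\xi\partial_v$ commutes with $D_x$ and annihilates $x$ and $v_1$. Hence it annihilates $t_1,\ldots,t_m$. The functions $t_1,\ldots,t_{m-1}$ are free of $c$, so they are annihilated by $\xi\partial_v$, and then also by $\xi_c\partial_v$. In the $m$-dimensional space of $v,\ldots,v_{[m-1]}$, two fields with $m-1$ independent common invariants are proportional. Comparing their first two components we get $D_x(\xi_c/\xi)=0$, that is,
\begin{equation}\label{factor}
\varphi_c/\varphi_v=\kappa(c)\,\rho(x,v).
\end{equation}
Replace $F$ by $\int\kappa\,dc$ and $v$ by $\int dv/\rho$. Then $\varphi_c=\varphi_v$, which is (\ref{add}). \epf

\begin{cor}
If $f_{t_xt_x}\neq0$, then the existence of a nontrivial $x$-integral implies Darboux integrability.
\end{cor}

\pf In a reducible chain $t$ and $t_1$ are free of $v_{[m]}$, while $t_x$ and $t_{1x}$ are of degree one in $v_{[m]}$. So $f_{t_xt_x}=0$ for reducible chains, and Theorem \ref{alt} applies. \epf

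\section{List of reducible chains}

\begin{thm}\label{list}
Chain (\ref{chain}) is reducible if and only if a point transformation brings it to one of the following forms, where $m$ is the smallest order of its $x$-integrals.
\begin{enumerate}
\item[(R1)] $m=1$: \ $D_x\Phi(x,t,t_1)=0$, where $\Phi_t\Phi_{t_1}\neq0$.
\item[(R2)] $m=2$: \ $D_xv=t_1$, where $v(x,t,t_1)$ is defined by
$$t=G_x(x,v)+G_v(x,v)\,t_1$$
and $G$ is any function with nonconstant $G_v$.
\item[(R3)] $m=3$: \ $t_{1x}=t_x+(t_1-t)\bigl(t+\gamma(t_1-t)\bigr)$, where $\gamma\in\mathbb{C}$.
\item[(R4)] $m=3$: \ $D_xp=p(t_1-\beta p)$, where $p(t,t_1)$ is defined by
$$p(t_1-\beta p)=(p-1)\bigl(t-\alpha(p-1)\bigr),\qquad(\alpha,\beta)\in\mathbb{C}^2\setminus\{0\}.$$
\item[(R5)] $m\geq3$: \ $t_{1x}=xt_x+mt$.
\item[(R6)] $m\geq4$: \ $\displaystyle t_{1x}=(t_1-m+1)\Bigl(\frac{t_x}{t}+t-t_1+1\Bigr)$.
\end{enumerate}
Among (R3)--(R6) only (R3) with $\gamma=1/2$ has a nontrivial $n$-integral. Chains (R5) and (R6) are not equivalent.
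\end{thm}

Together with Theorem \ref{alt} this gives

\begin{cor}
Every chain (\ref{chain}) with a nontrivial $x$-integral and no nontrivial $n$-integral belongs to the list (R1)--(R6). For $m=3$ such chains are exactly (R3) with $\gamma\neq1/2$, (R4) and (R5). For each $m\geq4$ there are exactly two of them, (R5) and (R6).
\end{cor}

The family (R3) and the members $t_{1x}=t_x+A(t_1-t)e^{\alpha t}$ of (R2) were found in \cite{HZhP1}. The proof of Theorem \ref{list} occupies the rest of this section.

\subsection{The Lie algebra of a reducible chain}

Assume (\ref{add}). For fixed $x$ and constants, each $v_j$ is a coordinate on the $v$-line. Put
\begin{equation}\label{Z}
Z_j=\frac{\partial}{\partial v_j}=\xi_j\partial_v,\qquad \xi_j=\Bigl(\frac{\partial v_j}{\partial v}\Bigr)^{-1},\qquad j\in\mathbb{Z}.
\end{equation}
Then $DZ_jD^{-1}=Z_{j+1}$. In this section linear dependence, spans and Lie algebras are taken over the constants. Let $\g$ be the Lie algebra generated by all the $Z_j$. Changes of $v$ and $F$ multiply the field $Z_0=(\varphi_c/\varphi_v)\partial_v$ only by a constant, so $\g$ is an invariant of the chain.

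We shall repeatedly use the following fact.
\begin{enumerate}
\item[(W)] If $h\in\FF$ has order $k$ in the derivatives of $v$ and $\delta h\neq0$, then the fields $\xi\partial_v$ annihilating $h$ form a Lie algebra of dimension at most $k$.
\end{enumerate}
Indeed, $\xi$ satisfies the linear differential equation $\sum_{i\leq k}h_{v_{[i]}}D_x^i\xi=0$.

\begin{lem}\label{tri}
Let the chain be reducible and $m\geq2$. Then
\begin{enumerate}
\item[i)] $Z_0,\ldots,Z_{m-1}$ are linearly independent;
\item[ii)] $Z_0,\ldots,Z_{s-1}$ span a Lie algebra for every $s\leq m-1$;
\item[iii)] if $0\leq k\leq m-1$ and a function $h(x,v,\ldots,v_{[m-1]})$ with $\delta h\neq0$ is annihilated by $Z_{k-m+1},\ldots,Z_{k-1}$, then $t_k=T(x,h)$ for some function $T$.
\end{enumerate}
\end{lem}

\pf In the proof of Theorem \ref{canon} we saw that $Z_0$ annihilates $t_1,\ldots,t_{m-1}$. It does not annihilate $t$, since $Z_0v=1$. By shifting,
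\begin{equation}\label{triangular}
Z_jt_k=0\quad\mbox{for}\quad j<k<j+m,\qquad Z_kt_k\neq0.
\end{equation}
So the matrix $(Z_jt_k)$, with $j$ and $k$ running over the same $m$ consecutive integers, is triangular and nondegenerate. Hence any $m$ consecutive fields $Z_j$ are independent at a generic point of the space of $v,\ldots,v_{[m-1]}$. This gives i). It also gives $\delta t_k\wedge\delta h=0$, and iii) follows because $t_k$ and $h$ are free of the constants.

By (W), the Lie algebra of fields annihilating $t_{m-1}$ is spanned by $Z_0,\ldots,Z_{m-2}$. By (\ref{triangular}), its subalgebra annihilating all of $t_s,\ldots,t_{m-1}$ is spanned by $Z_0,\ldots,Z_{s-1}$. \epf

The converse statement starts from a function $\varphi$ with $\varphi_v\neq0$. On functions of $x$, $v_{[i]}$, $c_j$ define commuting operators $D$ and $D_x$ by $Dv=\varphi(x,v+c)$, $Dc_j=c_{j+1}$, $D_xc_j=0$.

\begin{lem}\label{conv}
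Let $m\geq2$, let $Z_0,\ldots,Z_{m-1}$ be linearly independent, and let $k$ and $h$ be as in Lemma \ref{tri} iii). If the functions $t_j=D^{j-k}h$ satisfy a chain (\ref{chain}), then this chain is reducible and the smallest order of its $x$-integrals is $m$.
\end{lem}

\pf Consider a function annihilated by $Z_i$. It can be expressed through $x$, $v_i$ and the first $m-1$ derivatives of $v_i$, without constants, if and only if it can be so expressed through $v_{i+1}$. Indeed, $v_{i+1}$ and $v_i+c_i$ are related by a change free of constants, and the function does not involve the undifferentiated $v_i+c_i$. Therefore $t_k$ has such an expression through each $v_i$ with $k-m<i\leq k$. By shifting, $t,\ldots,t_{m-1}$ are functions of $x,v,\ldots,v_{[m-1]}$.

By (W), $t_k$ has order exactly $m-1$, and neither $Z_k$ nor $Z_{k-m}$ annihilates it. So (\ref{triangular}) holds, and $t,\ldots,t_{m-1}$ are independent functions of $v,\ldots,v_{[m-1]}$. Moreover, $\partial t_m/\partial c=Z_0t_m\neq0$, and $t_x$ contains $v_{[m]}$. Thus $x,t,\ldots,t_m,t_x$ are independent and $c$ is an $x$-integral of order $m$. There is none of smaller order, since $D_x$ annihilates no nonconstant function of $x,v,\ldots,v_{[m-1]}$. Finally $\delta v,\ldots,\delta v_{[m-1]}\in\Omega_m$, whence $\delta v\in\Omega_1$. \epf

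\subsection{The case when $Z_0$ and $Z_1$ span a Lie algebra}

\begin{lem}\label{two}
Assume (\ref{add}), and let $Z_0$, $Z_1$ be a basis of a two-dimensional Lie algebra. After a change of $x$ and $v$ one of the following holds:
\begin{enumerate}
\item[(A)] $v_1=x(v+c)$;
\item[(B)] $v_1=\phi(v+c)+\varepsilon x$, where $\varepsilon\in\{0,1\}$, $\phi''\neq0$ and $\phi''/\phi'+\alpha\phi'=\beta$ for some numbers $(\alpha,\beta)\neq(0,0)$.
\end{enumerate}
In case (B) the fields $Z_{-1},Z_0,Z_1$ generate a finite dimensional Lie algebra only in the three subcases below. In each of them $Z_0$ is proportional to $w\partial_w$ for a suitable potential $w$, and a further change of $c$ and $x$ gives the stated recurrence:
\begin{enumerate}
\item[(B1)] $\alpha=\beta$, $\varepsilon=0$: \ $w_1=cw+1$;
\item[(B2)] $\alpha=-\beta$, $\varepsilon=0$: \ $w_1=1/(cw+1)$;
\item[(B3)] $\alpha=\beta$, $\varepsilon=1$: \ $w_1=cxw+1$.
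\end{enumerate}
These three fields are linearly dependent only in (B1). The algebra $\g$ has dimension two in (B1), dimension three in (B2), and is infinite dimensional in all other cases, including (A).
\end{lem}

\pf We have $Z_0=\partial_v$ and $Z_1=\eta(x,v+c)\partial_v$ with $\eta=1/\varphi_v$. The assumption means that $\eta$ is nonconstant and $\eta_v=\alpha-\beta\eta$ for some numbers $\alpha,\beta$.

If $\alpha=\beta=0$, then $\varphi=\lambda(x)v+\mu(x)$ with nonconstant $\lambda$. Take $\lambda$ as the new $x$ and add $\mu/(x-1)$ to $v$. This gives (A). For $w=v/x$ we get $w_1=xw+c$ and
\begin{equation}\label{fieldsA}
Z_{-j}=x^{j-1}\partial_w,
\end{equation}
so $\g$ is abelian and infinite dimensional.

Otherwise $\eta_v\neq0$, and $\eta=\eta_0(v+s(x))$, where $\eta_0(v)=\alpha v$ if $\beta=0$ and $\eta_0(v)=\alpha/\beta+e^{-\beta v}$ if $\beta\neq0$. After adding $s(x)$ to $v$ we have $v_1=\phi(v+c)+L(x)$ with $\phi'=1/\eta_0$. A constant $L$ is absorbed in $\phi$, and a nonconstant one is taken as the new $x$. This gives (B).

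Put $E_\beta(v)=e^{-\beta v}$ for $\beta\neq0$, and $E_0(v)=v$. The function $\xi_{-1}$ is $\phi'$ expressed through $\phi=v-\varepsilon x$. It is nonconstant and satisfies $\partial_v\xi_{-1}=\beta-\alpha\xi_{-1}$. Hence
$$
\langle\xi_{-1},\xi_0,\xi_1\rangle=\langle E_\alpha(v-\varepsilon x),\,1,\,E_\beta(v)\rangle .
$$
These functions are dependent only if $\alpha=\beta$ and $\varepsilon=0$. Consider the algebra they generate under $[\xi,\zeta]=\xi\zeta_v-\zeta\xi_v$.

If $\alpha\beta=0$, repeated commutation of the linear function with the exponential multiplies the latter by polynomials of growing degree. The algebra is then infinite dimensional. Let $\alpha\beta\neq0$, and denote the two exponentials by $U$ and $V$, with $U_v=aU$, $V_v=bV$, $|a|\leq|b|$. Then
$$
(\mathrm{ad}\,V)^kU=UV^k\prod_{j=0}^{k-1}\bigl(a+(j-1)b\bigr),
$$
and the algebra is infinite dimensional unless $a=\pm b$. If $\alpha=-\beta$ and $\varepsilon=1$, it contains $UV=e^{\alpha x}$ and hence all $e^{k\alpha x}V$. Only (B1)--(B3) remain.

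In these subcases $e^{\alpha\phi(v)}=C_1e^{\beta v}+C_2$ with $C_1C_2\neq0$. Take $w=e^{\beta v}/C_2$, $w=C_2e^{\beta v}$ and $w=e^{\beta(v-x)}/C_2$ respectively. Take a suitable multiple of $e^{\beta c}$ as the new $c$, and in (B3) take $e^{\beta x}$ as the new $x$. This gives the stated recurrences, and $Z_j$ is proportional to $w_j\,\partial/\partial w_j$.

In (B1) every $w_j$ is an affine function of $w$ with constant coefficients, so $\g=\langle\partial_w,w\partial_w\rangle$. In (B2) it is a linear fractional function, so $\g=\langle\partial_w,w\partial_w,w^2\partial_w\rangle$. In (B3), for $j\geq1$ we have $w=c_{-1}\cdots c_{-j}x^jw_{-j}+\pi_j(x)$, where $\pi_j$ is a polynomial of degree exactly $j-1$. So $Z_{-j}$ is proportional to $(w-\pi_j)\partial_w$, and
\begin{equation}\label{fieldsB}
\langle Z_0,Z_{-1},\ldots,Z_{-j}\rangle=\langle w\partial_w,\,\partial_w,\,x\partial_w,\ldots,x^{j-1}\partial_w\rangle .
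\end{equation}
Here $\g$ is infinite dimensional and not abelian. \epf

\subsection{Proof of Theorem \ref{list}}

\subsubsection{Case 1: $m=1$}

The chain is equivalent to $D_xF(x,t,t_1)=0$. Conversely, every such chain has the potential $v=t$.

\subsubsection{Case 2: $m=2$}

By Lemma \ref{tri} iii) we may take $t_1=v_x$. From (\ref{add}) we get $t_1=D_xG(x,v_1)$, and so $t=G_x+G_vv_x$. The fields $Z_0$ and $Z_{-1}=G_v^{-1}\partial_v$ are independent exactly when $G_v$ is nonconstant. This is (R2).

\subsubsection{Case 3: $m\geq3$, recurrence (A)}

For $m\geq3$ Lemma \ref{two} applies, by Lemma \ref{tri}. In case (A) the fields $Z_{-1},\ldots,Z_{1-m}$ of (\ref{fieldsA}) annihilate $w_{[m-1]}$, so we may take $t=w_{[m-1]}$. Differentiating $w_1=xw+c$ exactly $m$ times gives (R5).

\subsubsection{Case 4: $m=3$, recurrence (B)}

Subcase (B1) is excluded by Lemma \ref{tri} i). Put $p=v_x$. Then $p_1-\varepsilon=\phi'(v+c)\,p$. The logarithmic derivative of this relation and the equation for $\phi$ give
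$$
\frac{p_{1x}}{p_1-\varepsilon}+\alpha(p_1-\varepsilon)=\frac{p_x}{p}+\beta p .
$$
The left side is annihilated by $Z_1$ and the right side by $Z_0$. So we may take this function as $t_2$:
$$
t_2=\frac{p_x}{p}+\beta p,\qquad t_1=\frac{p_x}{p-\varepsilon}+\alpha(p-\varepsilon).
$$
For $\varepsilon=1$ this is the shifted chain (R4). For $\varepsilon=0$ we have $\alpha\neq\beta$ and $t_2-t_1=(\beta-\alpha)p$. Then $p_x=p(t_1-\alpha p)$ is the shifted chain (R3) with $\gamma=\alpha/(\alpha-\beta)$. Every $\gamma$ occurs, and $\gamma=1/2$ corresponds to (B2).

\subsubsection{Case 5: $m\geq4$, recurrence (B)}

By Lemma \ref{tri}, the fields $Z_{-1},Z_0,Z_1$ span a Lie algebra and $\dim\g\geq4$. Only (B3) is possible. Put $g=w_{[m-2]}$ and $\tau=xg_x/g$. By (\ref{fieldsB}), the fields $Z_0,\ldots,Z_{2-m}$ annihilate $\tau$, so we may take $t_1=\tau+m-1$. Differentiating $w_1=cxw+1$ gives $g_{1x}=c(xg_x+(m-1)g)$, or
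$$
\tau_1g_1=cxg\,(\tau+m-1).
$$
Apply $xD_x\ln$ to both sides:
$$
\frac{x\tau_{1x}}{\tau_1}+\tau_1=1+\tau+\frac{x\tau_x}{\tau+m-1}.
$$
With $\ln x$ as the new $x$, this is the shifted chain (R6).

\subsubsection{Sufficiency and $n$-integrals}

In each of Cases 2--5 we have exhibited a recurrence with $m$ consecutive independent fields $Z_j$, and a function $h$ whose shifts satisfy the chain. By Lemma \ref{conv} all the listed chains are reducible, with the stated $m$.

Let $m\geq2$ and let $I$ be a nontrivial $n$-integral. Since $D^kI=I$, for a fixed $n$ the function $I$ can be written through $x$, $t_k$ and derivatives of $t_k$, for any $k$. (An $n$-integral contains no shifts of $t$, see \cite{HZhS}.) By (\ref{triangular}), $Z_{k-1}I=0$ for all $k$. So $\g$ annihilates $I$, and $\dim\g<\infty$ by (W). For $m\geq3$ Lemma \ref{two} leaves only (B2), that is, (R3) with $\gamma=1/2$. This chain has the $n$-integral $t_x-t^2/2$. Finally, $\g$ is abelian for (R5) and is not abelian for (R6). \epf

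\noindent{\bf Remark 1}. The $x$-integrals of order $m$ of (R5) and (R6) are, respectively,
$$
F=\sum_{j=0}^m\binom{m}{j}(-x)^{m-j}t_j\qquad\mbox{and}\qquad F=e^xR_1\frac{DS}{S},
$$
where
$$
R_j=\prod_{i=0}^{j-1}\frac{t_i}{t_{i+1}-m+1},\qquad S=\sum_{j=0}^{m-1}(-1)^j\binom{m-1}{j}R_j .
$$
In the first case $D_x(D-x)^mt=(D-x)^{m-1}(t_{1x}-xt_x-mt)=0$. In the second case $D_xR_j=(t_j-t-j)R_j$, and
$$
\binom{m-1}{j}(t_j-j)R_j=\binom{m-2}{j}t_jR_j+\binom{m-2}{j-1}t_{j-1}R_{j-1}.
$$
So the sum $(D_x+t)S$ telescopes to zero, and $D_x\ln F=0$.

\section{Explicit solutions}

In this section chain (\ref{chain}) is arbitrary, and no integrals are assumed.

\subsection{General solutions free of quadratures}

Consider formulas
\begin{equation}\label{qfree}
t(n,x)=H_n(x,\psi,\psi',\ldots;P),\qquad n\in\mathbb{Z},
\end{equation}
where each $H_n$ contains finitely many derivatives of $\psi$ and finitely many of the parameters $P_j$, and the dependence on $n$ is arbitrary. We call (\ref{qfree}) a {\it general solution free of quadratures} if it solves the chain for all $\psi$ and $P$, and if $x$ and the dynamical variables remain functionally independent after the substitution.

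\begin{thm}\label{free}
Chain (\ref{chain}) has a general solution free of quadratures if and only if it is reducible, that is, equivalent to one of (R1)--(R6).
\end{thm}

\pf For a reducible chain every $t_n$ is a function of $x,v,\ldots,v_{[m-1]}$ and the $c_j$. It suffices to put $v=\psi(x)$ and $c_j=P_j$.

Conversely, let (\ref{qfree}) be given. The function $H_0$ involves $\psi$ or its derivatives, since the $t_{[i]}$ are independent. Comparing the highest derivatives in (\ref{chain}) shows that all $H_n$ have the same order $k$ in $\psi$. For fixed $P$ consider the map
$$(x,\psi,\ldots,\psi^{(k+1)})\mapsto(x,t,\ldots,t_N,t_x).$$
It sends $\partial/\partial\psi^{(k+1)}$ to a nonzero multiple of $X=\partial/\partial t_x$. It sends the truncated total derivative to $K=\partial_x+\sum_{j=0}^N(D_xt_j)\,\partial/\partial t_j$ plus a multiple of $X$. Hence $X$, $K$ and all their commutators span a space of dimension at most $k+3$ at the points of the image. As $P$ varies, these points fill an open set. For $N>k$ the Frobenius theorem gives a nonconstant common invariant of $X$ and $K$, which is a nontrivial $x$-integral.

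It remains to show that $\Omega_1$ is spanned by an exact form. The argument is the one behind Cartan's theorem \cite{Cartan} and the linearization theorem for systems with one control \cite{CLM}. Suppose that $\Omega_s=\langle\delta z_1,\ldots,\delta z_s\rangle$ with $z_i\in\FF_0$ and $2\leq s\leq m$, as is the case for $s=m$. By Lemma \ref{gen}, $t$ is a function of $x$ and the $D_x^jz_i$. So after the substitution some $z_i$ involves $\psi$. Let $q$ be the highest order in $\psi$ among the $z_i$, attained by $z_1$. Then $D_xz_1$ is not a function of $x$ and $z$. Since $\dim\Omega_{s+1}=s+1$,
$$
D_xz_i=g_i(x,z,D_xz_1).
$$
All $D_xz_i$ have degree at most one in $\psi^{(q+1)}$, and the $z_i$ do not contain it. Therefore $g_i=A_i(x,z)D_xz_1+B_i(x,z)$. Let $y_1,\ldots,y_{s-1}$ be invariants of the field $\sum_iA_i\,\partial/\partial z_i$, independent as functions of $z$. Each $D_xy_j$ is a function of $x$ and $z$, and so $\Omega_{s-1}=\langle\delta y_1,\ldots,\delta y_{s-1}\rangle$. Descending to $\Omega_1$ we obtain a potential. \epf

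\subsection{Solutions of the form (\ref{explicit})}

\begin{thm}\label{six}
Chain (\ref{chain}) has a solution (\ref{explicit}), with $H$ depending on at least one of the $\psi^{(i)}$ and at least one of the $P_{n+j}$, if and only if a point transformation brings it to one of the following six pairwise inequivalent chains. A solution is shown next to each.
\begin{align*}
&(1)&t_{1x}&=t_x,& t&=\psi+P_n;\\
&(2)&t\,t_{1x}&=(t_1-1)\,t_x,& t&=\frac{\psi+P_{n+1}}{P_{n+1}-P_n};\\
&(3)&t\,t_{1x}&=t_1(t_1-1)\,t_x,& t&=\frac{(\psi+P_{n+1})(P_{n+2}-P_n)}{(\psi+P_{n+2})(P_{n+1}-P_n)};\\
&(4)&t_{1x}&=t_x+e^{t_1}-e^t,& e^t&=-\frac{\psi'}{\psi+P_n};\\
&(5)&t_{1x}&=t_x+e^{t_1}+e^t,& e^t&=\frac{\psi'}{\psi+P_n}-\frac{\psi'}{\psi+P_{n+1}};\\
&(6)&t_{1x}&=t_x+t_1^2-t^2,& t&=\frac{\psi''}{2\psi'}-\frac{\psi'}{\psi+P_n}.
\end{align*}
\end{thm}

The new assertion is that the list is complete. The last two solutions are in \cite{AS}, and chains of the same shape as the second and third occur in \cite{HKh}.

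\medskip
\pf The formulas are checked directly. For the second and third chains the quantities $(t_1-1)/t$ and $(1-t_1)/(tt_1)$, respectively, do not depend on $x$. For the fourth and sixth, $t_x-e^t$ and $t_x-t^2$ do not depend on $n$. For the fifth, both $t_{1x}-t_x$ and $e^{t_1}+e^t$ equal $\psi'/(\psi+P_n)-\psi'/(\psi+P_{n+2})$.

Now let (\ref{explicit}) be a solution. Each $t_{[i]}$ brings a new highest derivative of $\psi$, and each $t_j$ a new last parameter. So the solution is general, and the chain is reducible by Theorem \ref{free}. We regard all elements of $\FF$ as functions of $x$, $\psi^{(i)}$, $P_j$, with $D$ shifting the $P_j$, and write $\partial_i=\partial/\partial P_i$.

The potential $v$ involves both $\psi$ and $P$, because $t$ does. After renumbering, let $P_0$ and $P_b$, $b\geq0$, be the first and the last parameter in $v$. By (\ref{phi}), $c_j$ is a function of $x,v_j,v_{j+1}$ that depends on both $v_j$ and $v_{j+1}$. Also $D_xc_j=0$. Hence $c_j$ is a function of $P_j,\ldots,P_{j+b+1}$ only, and
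\begin{equation}\label{ends}
\partial_jc_j\neq0,\qquad\partial_{j+b+1}c_j\neq0.
\end{equation}
Using (\ref{phi}), express $v_{j+1}$ through $x,v,c_0,\ldots,c_j$, and put
$$
\xi_j=\frac{\partial v_{j+1}/\partial c_j}{\partial v_{j+1}/\partial v},\qquad j\geq0 .
$$
The ratio does not change if $v_{j+1}$ is replaced by any later $v_i$. When (\ref{add}) holds, it agrees with (\ref{Z}). For $i\geq0$ the function $v_{i+1}$ does not contain $P_i$, and so
\begin{equation}\label{zeta}
\partial_iv=\zeta_i(x,v,P),\qquad\zeta_i=-\sum_{j=0}^i(\partial_ic_j)\,\xi_j .
\end{equation}
The variables $x$, $v$, $P_j$ are independent, and $v$ contains no $P_j$ with $j>b$. Hence the $\zeta_i$ do not depend on $P_j$ for $j>b$, and $\zeta_i=0$ for $i>b$.

For fixed $P$ let $\mathfrak{a}_s$ be the complex span of $\xi_0,\ldots,\xi_s$, regarded as functions of $x$ and $v$. By (\ref{ends}) and (\ref{zeta}) it is also the span of $\zeta_0,\ldots,\zeta_s$. Thus $\dim\mathfrak{a}_s\leq b+1$, and $\mathfrak{a}_s$ stays the same when $P_{b+1},P_{b+2},\ldots$ vary. By (\ref{ends}) such variations change $c_0,\ldots,c_s$ arbitrarily. Therefore {\it the space $\mathfrak{a}_s$ does not depend on the $c_j$}.

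For $s=0$ this is (\ref{factor}). So we may assume (\ref{add}) also when $m=1$, and apply the above to the new $v$ and $F$. For $0\leq i<j$ the field $\partial/\partial c_i-Z_i$ annihilates $v_j$. Its commutator with $Z_j$ annihilates $x$, $v_j$ and all constants, and hence vanishes. This means that
$$
[Z_i,Z_j]=\frac{\partial\xi_j}{\partial c_i}\,\partial_v .
$$
Since $\mathfrak{a}_s$ does not depend on $c_i$, we have $\partial\xi_j/\partial c_i\in\mathfrak{a}_s$ for $j\leq s$. So every $\mathfrak{a}_s$ is a Lie algebra. In particular $Z_0$ and $Z_1$ span a Lie algebra, and by shifting we get $\dim\g\leq b+1$.

Suppose that $Z_0$ and $Z_1$ are dependent. Then $m=1$ by Lemma \ref{tri}, and all $\xi_j$ are constants. By (\ref{zeta}), $v_x$ does not depend on $P$. Thus $v_{1x}=v_x$, and with $t=v$ we obtain the first chain.

Otherwise Lemma \ref{two} leaves only (B1) and (B2), and $m\leq\dim\g$ by Lemma \ref{tri}.

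For $m=1$ take $t=w$. The $x$-integral is $(t_1-1)/t$ in (B1) and $(1-t_1)/(tt_1)$ in (B2). This gives the second and third chains.

For $m=2$ take $t_1=w_x/w$. In (B1) we have $t=w_x/(w-1)$ and $D_x\ln(t_1/t)=t-t_1$. Replacing $t$ by $-e^t$ gives the fourth chain. In (B2) we have $t=w_x/(w(w-1))$ and $D_x\ln(t_1/t)=t+t_1$. Replacing $t$ by $e^t$ gives the fifth.

For $m=3$ we are in (B2), that is, in (R3) with $\gamma=1/2$. Replacing $t$ by $2t$ gives the sixth chain.

The invariants $(m,\dim\g)$ of the six chains are $(1,1)$, $(1,2)$, $(1,3)$, $(2,2)$, $(2,3)$, $(3,3)$. Hence the chains are inequivalent. \epf

\noindent{\bf Remark 2}. Case (d) of \cite[Theorem 4.2]{HZhS} is the chain $t_{1x}=t_x+g(t_1)-g(t)$ with $g=C_5e^{\alpha t}+C_6e^{-\alpha t}$. Let $\alpha C_5C_6\neq0$, so that $1,g',g''$ are linearly independent. Here $m=3$, and (\ref{flag}) shows that $\sum_{i=0}^2a_i\delta t_i$ lies in $\Omega_1$ exactly when $\sum a_i=\sum a_ig'(t_i)=0$. So $\omega$ annihilates the fields $\sum\partial/\partial t_i$ and $\sum g'(t_i)\,\partial/\partial t_i$, but not their commutator. The chain is therefore not reducible. By Theorem \ref{free} it has no general solution even in the wider class (\ref{qfree}).

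\medskip
\noindent{\bf Remark 3}. Case (c) of the same theorem is the Darboux integrable chain
$$
\tau_x=A(\tau)e^{\alpha t},\qquad\tau=t_1-t,\qquad A^2=C_3e^{2\alpha\tau}+C_4e^{\alpha\tau}+C_3\neq0 .
$$
It is reducible, with $m=2$ and potential $\tau$. The fields $Z_{-1}$ and $Z_0$ annihilate $t$ and $t_1$ respectively, so they are constant multiples of $A\partial_\tau$ and $e^{-\alpha\tau}A\partial_\tau$. The commutator of the latter two is $-\alpha e^{-\alpha\tau}A^2\partial_\tau$. It lies in their span only if $A=ae^{\alpha\tau}+b$, that is, only if $C_4^2=4C_3^2$. By the proof of Theorem \ref{six}, for $C_4^2\neq4C_3^2$ this chain has no solution (\ref{explicit}). The formula given for it in the arXiv text of \cite{HZhS} therefore cannot hold for such parameters. This is also visible in its derivation, whose final functional equation requires $C_3\eta^2+C_4\eta\eta_1+C_3\eta_1^2$ to be the square of a linear form.

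\section{Conclusions}

Chains (\ref{chain}) with a nontrivial $x$-integral fall into two classes. If $\omega\wedge\delta\omega\neq0$, the chain is Darboux integrable, and an $n$-integral is found among the coefficients of (\ref{structure}). Such a chain has no general solution free of quadratures. If $\omega\wedge\delta\omega=0$, the chain belongs to the list (R1)--(R6) and has such a solution, although it need not have an $n$-integral. A solution of the form (\ref{explicit}) exists for six chains only.

We have not listed the chains of the first class, nor determined which members of the functional families (R1) and (R2) have an $n$-integral (for first order integrals see \cite{St}). The extension to systems of chains, where one generating form is no longer enough, is also left open.

\end{document}
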